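\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bQ}{\fb_{\calQ}}
\newcommand{\nQ}{\fn_{\calQ}}
\newcommand{\nQreg}{\fn_{\calQ}^{reg}}
\newcommand{\fibre}{\Phi^{-1}(0)_{sreg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title[Strongly regular nilpotent matrices]{Common null vectors and strongly regular nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostant and Wallach call a matrix in $\fgl(n+1,\C)$ strongly regular if the Gelfand-Zeitlin functions have independent differentials at that matrix. Colarusso and Evens used orbits of symmetric subgroups on flag varieties to show that the strongly regular nilfibre has $2^n$ irreducible components, each of which is the set of regular nilpotent elements of a Borel subalgebra and is a single orbit of the Gelfand-Zeitlin group. We derive their theorem directly from the definitions. The main step, a consequence of Cramer's rule, is that every upper left corner of a matrix in the strongly regular nilfibre has a zero last row or a zero last column.
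\end{abstract}

\maketitle

\section{Introduction}

In \cite{KW}, Kostant and Wallach introduced the complex Gelfand-Zeitlin system on $\fg=\fgl(n+1,\C)$ and integrated it to an action of a group $A\cong\C^{\binom{n+1}{2}}$. The $A$-orbits of maximal dimension were classified by Colarusso \cite{Col} and, independently, by Bielawski and Pidstrygach \cite{BP}. For the zero fibre of the moment map, Colarusso and Evens \cite{CE1} then described these orbits explicitly in terms of Borel subalgebras. The purpose of this paper is to give a short, elementary proof of that description.

To state it, write $x_i$ for the upper left $i\times i$ corner of $x\in\fg$. The Gelfand-Zeitlin functions are
$$
f_{i,j}(x)=\Tr(x_i^j),\qquad 1\le j\le i\le n+1,
$$
and they are the coordinates of the moment map $\Phi:\fg\to\C^{\binom{n+2}{2}}$. One says that $x$ is \emph{strongly regular} when the differentials $df_{i,j}(x)$ are linearly independent. The \emph{strongly regular nilfibre} $\fibre$ is the set of strongly regular $x$ with $\Phi(x)=0$.

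The block diagonal group $K_i=GL(i-1,\C)\times GL(1,\C)$ acts by conjugation on the Borel subalgebras of $\fg_i=\fgl(i,\C)$. Denote by $Q_{+,i}$ and $Q_{-,i}$ the orbits of the upper and of the lower triangular Borel subalgebra. They coincide only for $i=1$. Throughout, $\calQ=(Q_1,\dots,Q_{n+1})$ stands for one of the $2^n$ sequences with $Q_i\in\{Q_{+,i},Q_{-,i}\}$. For each $\calQ$, exactly one Borel subalgebra $\fb\subset\fg$ has the property that $\fb_i:=\{x_i:x\in\fb\}$ belongs to $Q_i$ for every $i$ (Lemma \ref{lem:borel}). We call it $\bQ$, and we write $\nQ$ for its nilradical and $\nQreg$ for the set of regular elements of $\nQ$. The main result of \cite{CE1} (Theorems 1.2 and 4.5 there) is as follows.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
There is a disjoint union
$$
\fibre=\coprod_{\calQ}\nQreg .
$$
The $2^n$ sets $\nQreg$ are the irreducible components of $\fibre$, and they are also its $A$-orbits.
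\end{thm}

We deduce Theorem \ref{thm:intro} from one observation.

\begin{prop}[Proposition \ref{prop:key}]\label{prop:intro}
If $x\in\fibre$, then the last row or the last column of $x$ is zero.
\end{prop}

The reason is that otherwise $x$ and $x_n$ have a common right null vector $u$ and a common left null vector $v$. Two of the Gelfand-Zeitlin differentials are then multiples of the same matrix $uv$. Since the conclusion involves no change of basis, it can be applied to all the corners $x_i$ at once. The resulting linear equations are exactly those of a nilradical $\nQ$.

\begin{rem}
The proof in \cite{CE1}, which is surveyed in \cite{CE2}, starts from the classification of the $K_i$-orbits on the flag variety. It rules out the non-closed orbits by a Cayley transform and a reduction to a Levi subalgebra, and all but two closed orbits by a computation with roots. It also uses two theorems of Kostant and Wallach: the centralizer criterion for strong regularity, and the identification of the components of a strongly regular fibre with $A$-orbits (\cite{KW}, Theorems 2.14 and 3.12). The earlier arguments of \cite{Col} and \cite{BP} pass to Jordan form separately at each level and must then put the levels back together. In \cite{Col} this is done with an action of a product of centralizers, and in \cite{BP} with a space of rational maps. None of these ingredients is needed here. From the literature we take only the definition of the $A$-action.
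\end{rem}

\begin{rem}
Our argument has the following antecedents. The two alternatives in Proposition \ref{prop:intro} appear, in Jordan coordinates, in Section 5 of \cite{Col} and Section 4 of \cite{BP}. Our use of Cramer's rule is a form of the bordered determinant expansion used there. The matrix $uv$ plays the part of the common centralizing element found in Section 4 of \cite{BP} and in Proposition 3.8 of \cite{CE1}. The matrix coefficients in (\ref{eq:moments}), cyclic vectors, and the existence of two regular nilpotent $GL(n)$-orbits are also familiar from work on the Jacquet-Rallis trace formula; see \cite{Zh} and \cite[Section 2]{Lu}. Our contribution is the direct passage from the differentials to Proposition \ref{prop:intro}, and the resulting short proof of the whole theorem.
\end{rem}

Section \ref{s:notation} restates the definitions in terms of matrices. Section \ref{s:rows} proves Proposition \ref{prop:intro} and a partial converse. Section \ref{s:components} identifies $\bQ$ and proves Theorem \ref{thm:intro}.

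\section{Notation and the Kostant-Wallach action}\label{s:notation}

Let $e_1,\dots,e_{n+1}$ be the standard basis of column vectors, and let $\C^i$ be the span of $e_1,\dots,e_i$. We regard $\fg_i$ as a subspace of $\fg$ by padding with zeros, and we set $\fg_0=0$. The identity matrix of $\fg_i$ is $I_i$, and $x_i^0$ means $I_i$.

By Newton's identities, $\Phi(x)=0$ if and only if every $x_i$ is nilpotent. The differential $df_{i,j}(x)$ is the linear form $z\mapsto j\Tr(x_i^{j-1}z)$, and the trace form is nondegenerate. Hence $x$ is strongly regular if and only if
\begin{equation}\label{eq:sreg}
\text{the matrices $x_i^k$, $\ 0\le k<i\le n+1$, are linearly independent.}
\end{equation}

Up to a nonzero constant, the Hamiltonian vector field of $f_{i,k+1}$ is $x\mapsto[x_i^k,x]$, and its flow is
\begin{equation}\label{eq:flow}
x\mapsto\Ad(\exp(t\,x_i^k))\,x,\qquad t\in\C .
\end{equation}
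These flows commute, and those with $i=n+1$ are trivial. By definition, $A\cong\C^{\binom{n+1}{2}}$ acts by composing the flows with $0\le k<i\le n$ (\cite[Section 3]{KW}; see also \cite[Section 2]{Col}).

Recall that a nilpotent $y\in\fg_i$ is regular if and only if it has a single Jordan block, that is, $y^{i-1}\ne0$. In that case its right and left null spaces in $\C^i$ are lines, and they contain the columns and the rows of $y^{i-1}$ respectively. So for a nonzero column $u$ and a nonzero row $v$, both of length $i$,
\begin{equation}\label{eq:rankone}
yu=0\ \text{ and }\ vy=0\quad\Longrightarrow\quad y^{i-1}\in\C\,uv .
\end{equation}

\section{The nilfibre and the last row and column}\label{s:rows}

In this section $n\ge1$ and $e=e_{n+1}$. Thus $xe$ is the last column of $x$, and $e^Tx$ is the last row.

\begin{prop}\label{prop:key}
If $x\in\fibre$, then $e^Tx=0$ or $xe=0$.
\end{prop}

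\begin{proof}
The matrices $x\in\fg$ and $x_n\in\fg_n$ are nilpotent. They are regular, because $x^n$ and $x_n^{n-1}$ are nonzero by (\ref{eq:sreg}). Cramer's rule gives
$$
\sum_{k\ge0}t^k\,e^Tx^ke=e^T(I_{n+1}-tx)^{-1}e=\frac{\det(I_n-tx_n)}{\det(I_{n+1}-tx)}=1,
$$
where the numerator is an $n\times n$ determinant. Therefore
\begin{equation}\label{eq:moments}
e^Tx^ke=0\qquad\text{for all }k\ge1 .
\end{equation}

Suppose that $xe\ne0$ and $e^Tx\ne0$. Let $u$ be the last nonzero term of the sequence $xe,x^2e,\dots$, and let $v$ be the last nonzero term of $e^Tx,e^Tx^2,\dots$. Then $xu=0$ and $vx=0$. By (\ref{eq:moments}), the last coordinates of $u$ and $v$ vanish, so also $x_nu=0$ and $vx_n=0$. By (\ref{eq:rankone}), both $x^n$ and $x_n^{n-1}$ are multiples of $uv$. This contradicts (\ref{eq:sreg}).
\end{proof}

The next statement is a reformulation of Proposition 3.11 of \cite{CE1}. We prove it with a cyclic vector.

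\begin{prop}\label{prop:converse}
Let $x\in\fg$ be regular nilpotent, with $e^Tx=0$ or $xe=0$. Then $x_n$ is regular nilpotent in $\fg_n$, and no nonzero element of $\fg_n$ commutes with $x$.
\end{prop}

\begin{proof}
After transposing if necessary, we have $e^Tx=0$. Since $x$ has rank $n$, its image is $\C^n$. Thus $e\notin\operatorname{im}x=\ker x^n$, and so $e,xe,\dots,x^ne$ is a basis of $\C^{n+1}$. In the basis $xe,\dots,x^ne$ of $\C^n$, the map $x_n=x|_{\C^n}$ is a single nilpotent Jordan block. If $z\in\fg_n$ commutes with $x$, then $zx^ke=x^kze=0$ for all $k$, so $z=0$.
\end{proof}

\section{Components and $A$-orbits of the strongly regular nilfibre}\label{s:components}

We first write down $\bQ$. Its existence and uniqueness are part of Theorem 4.2 of \cite{CE1}; we check them directly.

\begin{lem}\label{lem:borel}
For each $\calQ$ there is a unique Borel subalgebra $\bQ\subset\fg$ with $(\bQ)_i\in Q_i$ for all $i$. It contains the diagonal matrices. Its nilradical $\nQ$ consists of the $x\in\fg$ such that, for every $i$,
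\begin{equation}\label{eq:nilradical}
\begin{array}{ll}
\text{the last row of $x_i$ is zero}&\text{if }Q_i=Q_{+,i},\\
\text{the last column of $x_i$ is zero}&\text{if }Q_i=Q_{-,i}.
\end{array}
\end{equation}
\end{lem}

\begin{proof}
For $i\ge2$, put $V_i=\C^{i-1}$ if $Q_i=Q_{+,i}$, and $V_i=\C e_i$ if $Q_i=Q_{-,i}$. The group $K_i$ preserves $V_i$ and is transitive on the complete flags of $\C^{i-1}\cong\C^i/\C e_i$. So $Q_i$ is the set of all Borel subalgebras of $\fg_i$ that preserve $V_i$. It follows that any Borel subalgebra with the required property is contained in
$$
\fb=\{x\in\fg:\ x_iV_i\subset V_i\ \text{ for }2\le i\le n+1\}.
$$

Now make a list of the basis vectors. Start with $e_1$, and for $i=2,\dots,n+1$ add $e_i$ at the right end if $Q_i=Q_{+,i}$ and at the left end if $Q_i=Q_{-,i}$. The condition $x_iV_i\subset V_i$ says that, for all $j<i$, the $(i,j)$ entry of $x$ vanishes in the first case and the $(j,i)$ entry vanishes in the second. Hence $\fb$ is the algebra of all matrices that are upper triangular in the reordered basis. It is therefore a Borel subalgebra, and the only candidate for $\bQ$. Each $\fb_i$ is the triangular algebra for the induced order on $e_1,\dots,e_i$, and it preserves $V_i$ when $i\geq 2$, so $\fb_i\in Q_i$. Thus $\bQ=\fb$. Setting the diagonal entries to zero gives (\ref{eq:nilradical}).
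\end{proof}

A strictly upper triangular matrix is regular exactly when its $n$ entries just above the diagonal are nonzero. In the reordered basis this shows that
\begin{equation}\label{eq:shape}
\nQreg\cong(\C^\times)^n\times\C^{\binom n2},
\end{equation}
which is irreducible, connected, and of dimension $\binom{n+1}{2}$.

\begin{thm}\label{thm:main}
The variety $\fibre$ is the disjoint union of the $2^n$ sets $\nQreg$. These sets are its irreducible components, and each is a single $A$-orbit.
\end{thm}

\begin{proof}
Let $x\in\fibre$. By (\ref{eq:sreg}), each $x_i$ lies in the strongly regular nilfibre of $\fg_i$. We have $x_1=0$, and for $i\ge2$ Proposition \ref{prop:key} shows that the last row or the last column of $x_i$ is zero. They are not both zero, since then $x_i^{i-1}=x_{i-1}^{i-1}=0$, contrary to (\ref{eq:sreg}). By (\ref{eq:nilradical}), $x$ lies in $\nQ$ for exactly one $\calQ$. It is regular because $x^n\ne0$.

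Conversely, let $x\in\nQreg$. Apply Proposition \ref{prop:converse} to $x_{n+1},x_n,\dots,x_2$ in turn. We find that every $x_i$ is regular nilpotent and commutes with no nonzero element of $\fg_{i-1}$. In particular $\Phi(x)=0$. Suppose that there is a nontrivial linear relation among the matrices in (\ref{eq:sreg}), and let $i$ be the largest index that occurs in it. Then $p(x_i)\in\fg_{i-1}$ for a nonzero polynomial $p$ of degree less than $i$. As $p(x_i)$ commutes with $x_i$, it is zero. This is impossible, since $x_i$ has minimal polynomial $t^i$. So $x\in\fibre$.

We have shown that $\fibre=\coprod_{\calQ}\nQreg$. Each piece $\nQreg=\nQ\cap\fibre$ is closed in $\fibre$, and is nonempty and irreducible by (\ref{eq:shape}). The pieces are therefore the irreducible components.

It remains to find the $A$-orbits. Let $x\in\nQreg$. The associative algebra $\bQ$ contains $I_i$ and $x_i=I_ixI_i$, so it contains $\exp(t\,x_i^k)$. Hence the flows (\ref{eq:flow}) preserve $\nQreg$. The image of the differential at the identity of the map $A\to\nQreg$, $a\mapsto a\cdot x$, is spanned by the $\binom{n+1}{2}$ vectors
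$$
[x_i^k,x],\qquad 0\le k<i\le n .
$$
They are linearly independent, because these $x_i^k$ are independent elements of $\fg_n$ and $z\mapsto[z,x]$ is injective on $\fg_n$. Since $\dim\nQreg=\binom{n+1}{2}$, the inverse function theorem shows that every $A$-orbit in $\nQreg$ is open in the classical topology. As $\nQreg$ is connected, it is a single orbit.
\end{proof}

\begin{exam}
Take $\fg=\fgl(3,\C)$ and consider
$$
x=\begin{bmatrix}0&a&0\\0&0&0\\b&c&0\end{bmatrix}\quad(ab\ne0),
\qquad\qquad
y=\begin{bmatrix}0&1&1\\0&0&0\\0&1&0\end{bmatrix}.
$$
The matrices $x$ form the component with $Q_2=Q_{+,2}$ and $Q_3=Q_{-,3}$, for which the reordered basis is $e_3,e_1,e_2$. Every corner of $y$ is also regular nilpotent, but the last row and the last column of $y$ are both nonzero. The proof of Proposition \ref{prop:key} produces $u=e_1$ and $v=e_2^T$, and indeed $y^2=uv=y_2$. So $y$ is not strongly regular.
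\end{exam}

\end{document}
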